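# Approximation Theory of Tensor Networks Outside Hilbert Spaces: Low-Rank Unfoldings Are Not Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tensor is a tensor train of rank $r$ if and only if all its unfoldings have rank at most $r$. In $L^2$ this principle is stable, and it describes the approximation spaces of tensor networks (TNs) through the widths of unfoldings. We show that the description fails in every other $L^p$, $1\le p\le\infty$. For tensors of order $d$, the best tensor train error can exceed the errors of all unfoldings by a factor $r^{c\log d}$. This matches the known upper bound up to the constant in the exponent. In $L^\infty$, the loss persists even if the tensor train may have rank $\exp(r^c)$.

As a consequence, there is a bounded function whose widths decay faster than every power and which belongs to no TN approximation space in $L^\infty$. In contrast, we prove that small widths in $L^\infty$ always suffice for efficient approximation by ReLU neural networks (NNs) with the same input features.

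## 1. Introduction

### 1.1. Approximation of Functions

An approximation tool is well understood once its rates of convergence can be read off from an intrinsic property of the target function. For splines and wavelets, this property is Besov smoothness.

Ali and Nouy [1] introduced the approximation spaces of tensor networks in $L^p([0,1))$. A function is regarded as a tensor in the base-$b$ digits of its argument, and this tensor is approximated in the tensor train (TT) format. They showed that these spaces contain Besov spaces but are embedded in none [2]. The question of which properties distinguish their elements is raised explicitly in [3].

There is a natural candidate. Divide $[0,1)$ into $b^\nu$ equal intervals and rescale the pieces of $f$ to $[0,1)$. The $\nu$-th TT-rank of $f$ is the dimension of the span of these pieces [1]. So a function can be close to a small network only if, at each level, its pieces are close to a space of small dimension. In other words, its *widths* must be small. This work determines whether that necessary condition is sufficient.

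### 1.2. Tensor Networks and Their Unfoldings

In $L^2$ the condition is sufficient. If each unfolding of a tensor of order $d$ is within $\varepsilon$ of rank $r$, successive singular value decompositions give a tensor train of rank $r$ within $\sqrt{d-1}\,\varepsilon$ [17, 20]. Many approximation results for tensor networks rest on this fact; see, e.g., [5].

Other norms are needed for pointwise accuracy, for probability distributions and for mixed quantum states. Guth Jarkovský, Molnár, Schuch and Cirac [10] merged approximations of unfoldings in the trace norm at the price of a factor $(2r+1)^{\log d+1}$. Their argument also works in $L^p$. Factors of the same form occur in the bounds of Savostyanov [18] and Osinsky [16] for cross interpolation in the maximum norm.

A factor $r^{\log d}$ destroys every algebraic rate. To our knowledge, it was not known whether it is an artifact of the merging procedure. We show that it is not: our lower bounds hold for all tensor trains, however they are constructed.

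The main step is an amplification argument based on *designs* for the induction principle. Such designs come from proof complexity, where Buss and Pitassi [7] determined the logarithmic Nullstellensatz degree of this principle. We need a real-valued version with control of norms and ranks, which we prove from scratch. From communication complexity we borrow polynomial fingerprints [11] and the idea of forcing large ranks by composition with bilinear or index functions [19].

### 1.3. Tensor vs. Neural Networks

In [1], a TN is interpreted as a featuring step, which extracts the digits, followed by a sum-product network. The authors expect the approximation classes of TNs and NNs to be very different. We show that they differ even on functions whose unfoldings are all close to low rank.

For this we reconstruct a tensor from few entries, with only polynomial loss, by a regularized least-squares problem that couples all levels. Convex programs have been used to stop the accumulation of errors in related learning problems by Liu and Moitra [12] and by Golowich, Liu and Shetty [9].

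### 1.4. Main Results

Let $e(F,r)_p$ be the $L^p$-distance from a tensor $F$ to the tensor trains of rank at most $r$. Let $w(F,r)_p$ be the largest distance from an unfolding of $F$ to the matrices of rank at most $r$. Logarithms are to base $2$. The first two results are given by Proposition 2.2 and Corollaries 3.4 and 3.6.

**Main Result 1.1.** *Let $1\le p\le\infty$, $p\neq2$. There are $c,C>0$ such that, for $r\ge C$ and $(\log r)^2\le d\le r$, some $F:\{0,1\}^d\to[0,\infty)$ satisfies*
$$e(F,r^{1+c})_p\ \ge\ r^{c\log d}\,w(F,r)_p\ >0 .$$
*Conversely, every $F:\{0,1\}^d\to\mathbb R$ satisfies $e(F,r)_p\le r^{C\log d}\,w(F,r)_p$.*

**Main Result 1.2.** *There is $c>0$ such that, for all large $r$, some $F:\{0,1\}^d\to[-2,2]$ with $d\le r$ satisfies*
$$w(F,r)_\infty\le r^{-c\log r},\qquad e(F,\exp(r^c))_\infty\ge 1/2 .$$

Let $N^\alpha(L^p)$ be the space of functions approximated at rate $n^{-\alpha}$ by TNs whose ranks sum to at most $n$. It is the largest of the spaces of rate $\alpha$ in [1]. Let $\mathcal W^\alpha(L^p)\supset N^\alpha(L^p)$ be the class obtained when each level may use its own approximant. The next result is Theorem 4.2.

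**Main Result 1.3.** *Let $b\ge2$ and $1\le p\le\infty$. There is a $\gamma\geq0$ with*
$$\mathcal W^{\alpha+\gamma}(L^p)\subset N^\alpha(L^p)\quad\text{for all }\alpha>0$$
*if and only if $p=2$. Moreover,*
$$\bigcap_{\alpha>0}\mathcal W^\alpha(L^\infty)\ \not\subset\ \bigcup_{\beta>0}N^\beta(L^\infty).$$

The last result is Corollary 5.2.

**Main Result 1.4.** *There is $c>0$ such that every $f\in\mathcal W^\alpha(L^\infty)$, $\alpha>2$, is uniformly approximated at rate $n^{-c(\alpha-2)}$ by ReLU networks with $n$ weights acting on the digits.*

### 1.5. Outline

Section 2 defines the widths and recalls the upper bounds. Section 3 contains the lower bounds for tensors, and Section 4 transfers them to approximation spaces. Section 5 treats neural networks and states what remains open. The longer technical proofs are in the appendices.

## 2. Ranks and Widths

### 2.1. Tensors

Let $I_b=\{0,\dots,b-1\}$. A tensor is a function $F:I_b^d\to\mathbb R$. Finite sets carry the uniform probability measure, which defines $\mathbb E$ and $\|\cdot\|_p$.

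The *cut* $\nu\in\{1,\dots,d-1\}$ separates the first $\nu$ digits from the others. We write $r_\nu(F)$ for the rank of the corresponding matrix, the $\nu$-th unfolding. Ranks are subadditive, and submultiplicative under pointwise products. A linear map that acts on the variables on one side of a cut does not increase the rank at that cut.

**Definition 2.1 (TT-Error and Width).** For $\boldsymbol r=(r_\nu)$, set
$$e(F,\boldsymbol r)_p=\min\{\|F-g\|_p:\ r_\nu(g)\le r_\nu\text{ for all }\nu\},$$
$$w(F,\boldsymbol r)_p=\max_\nu\ \min\{\|F-g\|_p:\ r_\nu(g)\le r_\nu\}.$$
A number $r$ in place of $\boldsymbol r$ means that $r_\nu=r$ for all $\nu$.

Clearly $w\le e$. The following converse estimates are known [17, 10].

**Proposition 2.2 (Upper Bounds).** *Let $r=\max_\nu r_\nu$. Then $e(F,\boldsymbol r)_2\le\sqrt{d-1}\,w(F,\boldsymbol r)_2$, and for $1\le p\le\infty$,*
$$e(F,\boldsymbol r)_p\le(1+2\sqrt r)^{\lceil\log d\rceil}\,w(F,\boldsymbol r)_p .$$

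*Proof.* See Appendix A. ∎

### 2.2. Tensorized Functions

Let $V_d$ be the space of functions on $[0,1)$ that are constant on the $b$-adic intervals of length $b^{-d}$. Reading the first $d$ digits of the argument identifies $V_d$ isometrically with the tensors on $I_b^d$. The ranks become
$$r_\nu(\varphi)=\dim\operatorname{span}\{\varphi(b^{-\nu}(j+\cdot)):0\le j<b^\nu\},$$
and $r_\nu(\varphi)\le1$ for $\nu\ge d$.

**Definition 2.3 (Approximation and Width Classes).** For $f\in L^p([0,1))$ and $n\geq1$, set
$$E_n(f)_p=\inf_{d,\boldsymbol r}\ \inf\{\|f-\varphi\|_p:\ \varphi\in V_d,\ r_\nu(\varphi)\le r_\nu\text{ for all }\nu\le d\},$$
$$w_n(f)_p=\inf_{d,\boldsymbol r}\ \max_{\nu\le d}\ \inf\{\|f-\varphi\|_p:\ \varphi\in V_d,\ r_\nu(\varphi)\le r_\nu\}.$$
The outer infima run over $d\ge1$ and positive integers $r_1,\dots,r_d$ with sum at most $n$. The classes $N^\alpha(L^p)$ and $\mathcal W^\alpha(L^p)$ are defined by $E_n(f)_p=O(n^{-\alpha})$ and $w_n(f)_p=O(n^{-\alpha})$, respectively.

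In the notation of [1], $N^\alpha$ is $N^\alpha_\infty$ with the constants as local space.

Suppose $w_n(f)_p<\varepsilon$. Then there are admissible $d,\boldsymbol r$ and $\varphi_1,\dots,\varphi_d\in V_d$ within $\varepsilon$ of $f$ with $r_\nu(\varphi_\nu)\le r_\nu$. In particular,
$$\|f-\varphi_1\|_p\le\varepsilon,\qquad w(\varphi_1,\boldsymbol r)_p\le2\varepsilon. \tag{2.1}$$
Since $d\le n$, Proposition 2.2 gives, for $n\ge2$,
$$E_n(f)_2\le(1+2\sqrt n)\,w_n(f)_2,\qquad E_n(f)_p\le n^{C\log n}\,w_n(f)_p. \tag{2.2}$$

## 3. Lower Bounds for Tensor Trains

In this section all digits are binary. They are grouped into $k=2^{h+1}-1$ consecutive blocks $x_1,\dots,x_k$.

### 3.1. Designs and Amplification

Extend each $\tau\in\{0,1\}^{k-1}$ by $\tau_0=1$ and $\tau_k=0$. We say that $\tau$ has a *descent* at $j\in\{1,\dots,k\}$ if $(\tau_{j-1},\tau_j)=(1,0)$. Every $\tau$ has a descent.

We will construct tensors $G_\tau$ that are close to each other and have large rank only in blocks with a descent. The large rank can thus be moved away from any one block at a small cost. A signed combination of the $G_\tau$ raises this cost to the power $h$.

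For $\mu:\{0,1\}^l\to\mathbb R$ and $J\subset\{1,\dots,l\}$, set
$$\mu[J]=\sum_\tau\mu(\tau)\prod_{i\in J}\tau_i,\qquad |\mu|_\varepsilon=\sum_J|\mu[J]|\,\varepsilon^{|J|}.$$

**Lemma 3.1 (Low-Rank Designs).** *For every $h\ge0$ there are functions $\mu,\mu_1,\dots,\mu_k$ on $\{0,1\}^{k-1}$ such that*

1. *$\mu_j(\tau)=0$ if $\tau$ has a descent at $j$;*
2. *all these functions have rank at most $h+1$ at every cut;*
3. *$\mu[\emptyset]=1$, and for $0<\varepsilon\le1/(25k)$,*
$$|\mu|_\varepsilon\le1+3k\varepsilon,\qquad|\mu-\mu_j|_\varepsilon\le(5k\varepsilon)^h .$$

*Proof.* See Appendix B.1. ∎

**Proposition 3.2 (Amplification).** *Let*
$$G_\tau(x)=A_1^{\tau_0\tau_1}(x_1)\cdots A_k^{\tau_{k-1}\tau_k}(x_k)$$
*be a scalar product of matrices whose sizes are independent of $\tau$ and at most $B\times B$. Let $1\le\rho\le\rho^*$. Suppose the entries of $A_j^{00},A_j^{01},A_j^{11}$, as tensors in $x_j$, have all ranks at most $\rho$, and those of $A_j^{10}$ have all ranks at most $\rho^*$. Expand*
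$$G_\tau=\sum_{J\subset\{1,\dots,k-1\}}G^J\prod_{i\in J}\tau_i,$$
*and suppose $\|G^J\|_p\le\varepsilon^{|J|}$ with $\varepsilon\le1/(25k)$. Then $F=\sum_\tau\mu(\tau)G_\tau=\sum_J\mu[J]G^J$ satisfies*
$$\|F-G^\emptyset\|_p\le3k\varepsilon,\qquad w(F,4kB^2\rho)_p\le(5k\varepsilon)^h,\qquad e(F,4kB^2\rho^*)_p=0 .$$

*Proof.* Set $F_j=\sum_\tau\mu_j(\tau)G_\tau$. Lemma 3.1(3) gives the first estimate, and also $\|F-F_j\|_p\le(5k\varepsilon)^h$.

Fix the value of $(\tau_{j-1},\tau_j)$. By Lemma 3.1(2), $\mu_j$ is then a sum of at most $h+1\le k$ products of a function of the earlier bits and a function of the later bits. Hence $F_j$ is a sum of at most $4kB^2$ terms
$$g(x_1,\dots,x_{j-1})\,a(x_j)\,g'(x_{j+1},\dots,x_k).$$
By Lemma 3.1(1), each $a$ is an entry of $A_j^{00}$, $A_j^{01}$ or $A_j^{11}$. So $F_j$ has rank at most $4kB^2\rho$ at every cut that follows a digit of block $j$. This proves the second estimate. The same argument with $\mu$ in place of $\mu_j$ proves the third. ∎

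It remains to choose $G_\tau$ so that no tensor train of small rank is close to $F$.

### 3.2. The Uniform Norm

**Theorem 3.3 (Lower Bound in $L^\infty$).** *Let $h,m\ge1$ and $k=2^{h+1}-1$, and let $q\ge(4km)^6$ be a power of $2$. There is $F:\{0,1\}^d\to[-2,2]$ with $d\le q$ such that*
$$w(F,q^{17})_\infty\le q^{-h/2},\qquad e(F,q^{m-1})_\infty\ge1/2,\qquad e(F,q^{m+17})_\infty=0 .$$

*Proof.* **Construction.** Let $\ell=km$. Let $\mathbb F$ be the field with $q$ elements, encoded by its coordinates over $\mathbb F_2$. Fix a nontrivial additive character $\chi:\mathbb F\to\{\pm1\}$ and distinct points $t_1,\dots,t_\ell\in\mathbb F$. Write $\mathcal P_j$ for the polynomials over $\mathbb F$ of degree less than $j$, and put $Z=\mathcal P_{3\ell}$.

A block consists of the bits of
$$(u,u',v,v')\in\mathcal P_{2\ell}\times Z\times\mathcal P_m\times Z,$$
in this order. Its *middle cut* separates $(u,u')$ from $(v,v')$. It determines the uniformly distributed polynomial
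$$z=uv+u'+v'\in Z .$$
We write $z_j$ for the polynomial of block $j$. The total number of digits is $d=k(8\ell+m)\log q\le q$.

Let $S(z)$ be the upper bidiagonal matrix with indices $0,\dots,\ell$, unit diagonal, and $S(z)_{i-1,i}=-\chi(z(t_i))$. Its inverse is upper triangular, with $(i,i')$ entry $\prod_{i<l\le i'}\chi(z(t_l))$. In particular,
$$\sigma(z):=(S(z)^{-1})_{0\ell}=\prod_{l=1}^\ell\chi(z(t_l))$$
is a character of $Z$. The kernel
$$K(z,z')=\frac1q\sum_{t,y\in\mathbb F}\mathbb 1_{z(t)=y}\,\mathbb 1_{z'(t)=y}$$
equals $1$ if $z=z'$ and lies in $[0,3\ell/q]$ otherwise. With $S_j=S(z_j)$, define
$$G_\tau=\prod_{i=1}^{k-1}K(z_i,z_{i+1})\ \big(S_1^{\tau_1-\tau_0}S_2^{\tau_2-\tau_1}\cdots S_k^{\tau_k-\tau_{k-1}}\big)_{0\ell}.$$
An inverse occurs exactly at the descents.

**Widths and ranks.** Since $S_i^{\tau_i}S_{i+1}^{-\tau_i}=I+\tau_i(S_i-S_{i+1})S_{i+1}^{-1}$, we have
$$G^J=\prod_{i=1}^{k-1}K(z_i,z_{i+1})\ \Big(S_1^{-1}\prod_{i\in J}(S_i-S_{i+1})S_{i+1}^{-1}\Big)_{0\ell}, \tag{3.1}$$
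with the matrix product taken in increasing order. The factor $(S_i-S_{i+1})S_{i+1}^{-1}$ vanishes if $z_i=z_{i+1}$, and its maximal absolute column sum is at most $2(\ell+1)\le4\ell$. The entries of $S_1^{-1}$ are bounded by $1$. Hence $\|G^J\|_\infty\le\varepsilon^{|J|}$ with $\varepsilon=12\ell^2/q$, and
$$5k\varepsilon\le60\ell^3/q\le q^{-1/2}.$$

Expanding the kernels puts $G_\tau$ in the form of Proposition 3.2, with $B=q^2(\ell+1)$. Each entry is a constant, times at most two indicators $\mathbb 1_{z(t)=y}$, times an entry of $I$, $S$ or $S^{-1}$.

A value $z(t)$ is determined by $(u(t),u'(t),v(t),v'(t))\in\mathbb F^4$, which is $\mathbb F_2$-linear in the bits. Each unfolding of a function of $z(t)$ therefore has at most $q^4$ distinct rows. So we may take $\rho=q^{12}$. For fixed $v$, an entry of $S^{-1}$ is a product of functions of single bits, so its ranks are at most $q^m$. So we may take $\rho^*=q^{m+12}$.

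Since $4kB^2\le q^5$, Proposition 3.2 gives a tensor $F$ with $\|F\|_\infty\le2$ that satisfies the first and third assertions. By (3.1),
$$F=\sigma(z)\quad\text{whenever }z_1=\dots=z_k=z. \tag{3.2}$$

**Degenerate characters.** Call a character $\xi$ of $Z$ *degenerate* if there is $v\in\mathcal P_m\setminus\{0\}$ with $\xi(uv)=1$ for all $u\in\mathcal P_{2\ell}$. We claim that $\sigma$ is not a product of $k$ degenerate characters $\xi_1,\dots,\xi_k$.

Let $v_1,\dots,v_k$ be the associated polynomials. Their product is nonzero and has degree less than $\ell$, so it does not vanish at some $t_i$. By interpolation, there is $y\in\mathcal P_\ell$ such that $z=yv_1\cdots v_k$ vanishes at all other $t_l$ and $\chi(z(t_i))=-1$. Then $\sigma(z)=-1$. But $z/v_j\in\mathcal P_{2\ell}$, so $\xi_j(z)=1$ for every $j$. This proves the claim.

**One block.** For a function $g$ of one block, set
$$(\Pi g)(z_0)=\mathbb E[g\mid z=z_0]=\sum_\xi\xi(z_0)\,\mathbb E[g\,\xi(z)].$$
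Write $\Pi=P+Q$, where $P$ collects the degenerate characters and $Q$ the others. We claim that, if $g$ has rank at most $q^{m-1}$ at the middle cut, then
$$\|Qg\|_\infty\le q^{-1/2}\|g\|_\infty. \tag{3.3}$$

We have $(Qg)(z_0)=\mathbb E[gW]$, where
$$W=\sum_{\xi\text{ nondegenerate}}\xi(z_0)\,\xi(uv)\,\xi(u')\,\xi(v').$$
As an integral operator, $W$ maps $\sum_\xi\phi_\xi(v)\xi(v')$ to
$$\sum_{\xi\text{ nondegenerate}}\xi(z_0)\,\xi(u')\,\mathbb E_v[\xi(uv)\phi_\xi(v)].$$
For nondegenerate $\xi$, the $q^m$ functions $u\mapsto\xi(uv)$ are distinct characters, hence orthonormal. So $W$ has $L^2$ operator norm at most $q^{-m/2}$. The singular values of $g$, viewed as an integral operator, sum to at most $q^{(m-1)/2}\|g\|_2$. This proves (3.3).

**All blocks.** Let $g$ have all TT-ranks at most $q^{m-1}$. Estimate (3.3) applies to any block when the other variables are frozen. Moreover, applying $\Pi$ or $Q$ to one block does not increase the rank at the middle cut of another. Since $\Pi$ is a contraction, expanding $P^{\otimes k}=(\Pi-Q)^{\otimes k}$ gives
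$$\|\Pi^{\otimes k}g-P^{\otimes k}g\|_\infty\le\big((1+q^{-1/2})^k-1\big)\|g\|_\infty\le\tfrac1{10}\|g\|_\infty .$$

Consider the functional $\Lambda(\phi)=\mathbb E_z[\sigma(z)\phi(z,\dots,z)]$, which has norm one on $L^\infty(Z^k)$. By (3.2), $\Lambda(\Pi^{\otimes k}F)=1$. By the claim on degenerate characters, $\Lambda(P^{\otimes k}g)=0$. Therefore
$$1\le\|F-g\|_\infty+\tfrac1{10}\big(2+\|F-g\|_\infty\big),$$
and $\|F-g\|_\infty\ge1/2$. ∎

**Corollary 3.4.** *Main Result 1.2 holds.*

*Proof.* Let $q$ be the largest power of $2$ with $q^{17}\le r$. Choose $m$ and $h$ maximal subject to $m,k\le q^{1/12}/2$. ∎

### 3.3. Lebesgue Norms

The preceding lower bound is detected on a set of very small measure, so finite $p$ needs another construction. The one below uses $p\ne2$ only through the fact that changing the signs of Walsh coefficients can change an $L^p$-norm by an arbitrarily large factor.

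**Theorem 3.5 (Lower Bound in $L^p$).** *Let $1\le p\le\infty$, $p\ne2$. There are $c>0$ and $C\in\mathbb N$ with the following property. For all integers $r\ge C$ and $1\le h\le c\log r$, there is $F:\{0,1\}^d\to[0,\infty)$ with $d\le C2^h\log r$ and $\|F\|_p\le5$ such that*
$$w(F,r)_p\le r^{-ch},\qquad e(F,r^{1+c})_p\ge1/2,\qquad e(F,r^C)_p=0 .$$

*Proof.* See Appendix B.2 and B.3. ∎

**Corollary 3.6.** *Main Result 1.1 holds.*

*Proof.* Take $h=\lfloor\min\{c,1/4\}\log d\rfloor$. For large $r$ we have $h\ge1$ and $C2^h\log r\le Cd^{3/4}\le d$. Append dummy digits to reach order $d$, and decrease $c$. The upper bound, and with it $w(F,r)_p>0$, follows from Proposition 2.2. ∎

**Remark 3.7 (Distributions and Mixed States).** For $p=1$ we have $1/2\le\|F\|_1\le5$. After normalization, $F$ is a probability distribution, or a diagonal density matrix. Taking the real diagonal part of a matrix product operator does not increase its trace-norm distance to this matrix, and at most doubles its ranks. So the factor in the merging step of [10] cannot be replaced by $r^{o(\log d)}$, even for classical states.

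## 4. Width Classes and Approximation Spaces

To obtain functions, we place a sequence of tensors on disjoint subsets of $[0,1)$. The bounds on the exact ranks in Theorems 3.3 and 3.5 allow us to control $w_n$ for every $n$.

**Lemma 4.1 (From Tensors to Functions).** *For $j\ge1$, let $F_j$ be a tensor on $\{0,1\}^{d_j}$ with $\|F_j\|_p\le5$. Let $\bar d_j\ge j+d_j$ be increasing integers, let $0<\alpha_1\le\alpha_2\le\cdots$, and let $r_j,r_j^*$ be positive integers with $\sum_{i<j}r_i^*\le r_j\le r_j^*$. Put $n_j=2\bar d_jr_j$ and $n_j^*=2\bar d_jr_j^*$. Suppose that*
$$w(F_j,r_j)_p\le(n_j^*)^{-\alpha_j},\qquad e(F_j,r_j^*)_p=0,\qquad n_{j+1}^{-\alpha_{j+1}}\le\tfrac12n_j^{-\alpha_j}.$$
*Then, for any base $b\geq 2$, there is $f\in L^p([0,1))$ such that, for every $j$,*
$$w_n(f)_p\le11\,n^{-\alpha_j}\quad(n\ge n_j),\qquad E_n(f)_p\ge n_j^{-\alpha_j}\,e(F_j,n)_p\quad(n\ge1).$$

*Proof.* See Appendix C. ∎

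**Theorem 4.2 (Comparing the Classes).** *Let $b\ge2$.*

1. *For every $\alpha>0$, $\ \mathcal W^{\alpha+1/2}(L^2)\subset N^\alpha(L^2)\subset\mathcal W^\alpha(L^2)$.*
2. *Let $1\le p\le\infty$, $p\ne2$. There is $c>0$ such that $\mathcal W^\alpha(L^p)\not\subset N^\beta(L^p)$ whenever $\alpha>0$ and $\beta>\alpha/(1+c)$.*
3. *There is a function that lies in $\mathcal W^\alpha(L^\infty)$ for every $\alpha>0$ and in $N^\beta(L^\infty)$ for no $\beta>0$.*

*Proof.* (1) This follows from (2.2) and $w_n\le E_n$.

(2) Take $c,C$ from Theorem 3.5 and fix $h$ with $ch\ge(C+1)\alpha$. Apply that theorem along a rapidly increasing sequence $r_j$. Put $r_j^*=r_j^C$ and $\alpha_j=\alpha$, and choose $\bar d_j=O(\log r_j)$. Then $n_j^*\le r_j^{C+1}$, so Lemma 4.1 gives a function $f\in\mathcal W^\alpha(L^p)$. At $n=\lfloor r_j^{1+c}\rfloor$,
$$E_n(f)_p\ge\tfrac12n_j^{-\alpha}=n^{-\alpha/(1+c)-o(1)}.$$

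(3) Apply Theorem 3.3 with $m=j^2+1$, $h=2j(j^2+20)$ and rapidly increasing $q=q_j$. Put
$$\alpha_j=j,\qquad\bar d_j=2q_j,\qquad r_j=q_j^{17},\qquad r_j^*=q_j^{j^2+18}.$$
Then $n_j\le q_j^{19}$ and $n_j^*\le q_j^{j^2+20}$, so Lemma 4.1 applies. The resulting $f$ lies in every $\mathcal W^\alpha(L^\infty)$. At $n=q_j^{j^2}$ we have $E_n(f)_\infty\ge\frac12n^{-19/j}$. ∎

Main Result 1.3 follows, since for fixed $\gamma$ we have $\alpha>(\alpha+\gamma)/(1+c)$ when $\alpha$ is large.

**Remark 4.3 (Other Measures of Complexity).** The spaces $C^\beta_q$ and $S^\beta_q$ of [1], which count all parameters or the nonzero parameters, are contained in $N^\beta_\infty$. So (2) and (3) hold for them too. They also hold if the networks may use local polynomials of a fixed degree. Indeed, the lower bound in Lemma 4.1 uses only that the approximant has rank at most $n$ at every level, and this remains true once $n$ exceeds the degree.

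## 5. Neural Networks – The Role of Linearity

A tensor train updates its state linearly as it reads the digits. We now show that one matrix inversion reduces the loss in $L^\infty$ to a polynomial factor. In this section, $x_\nu\in I_b$ is a single digit.

Given sets $X_\nu\subset I_b^\nu$ and $Y_\nu\subset I_b^{d-\nu}$, form the matrices
$$C_\nu=F(X_\nu,Y_\nu),\qquad B_\nu(i)=F(X_{\nu-1},i,Y_\nu),$$
where $X_0$ and $Y_d$ consist of the empty word. These are the data of TT cross interpolation [18]. Let $M(x)$ be the block bidiagonal matrix with diagonal $C_1,\dots,C_{d-1}$ and superdiagonal $-B_2(x_2),\dots,-B_{d-1}(x_{d-1})$. Let $a(x)$ be the block row $(B_1(x_1),0,\dots,0)$ and $y(x)$ the block column $(0,\dots,0,B_d(x_d))$.

**Theorem 5.1 (Stable Reconstruction).** *Let $d\ge2$, $\varepsilon>0$ and $w(F,\boldsymbol r)_\infty\le\varepsilon$, where $1\le r_\nu\le r$ and $\sum_\nu r_\nu\le n$. Put $\lambda=2(r+1)\varepsilon$. There are sets with $|X_\nu|=|Y_\nu|\le r_\nu$ such that*
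$$\widetilde F=a\,(M^TM+\lambda^2I)^{-1}M^Ty$$
*satisfies $\|F-\widetilde F\|_\infty\le22\,nr\,\varepsilon$.*

*Proof.* Take an $\varepsilon$-approximation of the $\nu$-th unfolding of rank $s\le r_\nu$. Let $X_\nu\times Y_\nu$ index an $s\times s$ submatrix of it with maximal absolute determinant. If $s=0$, take any single entry. By Cramer's rule, each row of the approximation is a combination of the rows in $X_\nu$ with coefficients in $[-1,1]$, and likewise for the columns.

Denote these coefficients by the row $u_\nu(x_{\le\nu})$ and the column $v_\nu(x_{>\nu})$. For all $x$,
$$|F(x)-u_\nu F(X_\nu,x_{>\nu})|\le\lambda/2,\qquad|F(x)-F(x_{\le\nu},Y_\nu)v_\nu|\le\lambda/2 .$$
Fix $x$ and put $u_0=v_d=1$. Both $C_\nu v_\nu$ and $B_{\nu+1}v_{\nu+1}$ are entrywise within $\lambda/2$ of $F(X_\nu,x_{>\nu})$. Both $u_\nu C_\nu$ and $u_{\nu-1}B_\nu$ are entrywise within $\lambda/2$ of $F(x_{\le\nu},Y_\nu)$. So the stacked vectors $u=(u_\nu)_{\nu=1}^{d-1}$ and $v=(v_\nu)_{\nu=1}^{d-1}$ satisfy, in the Euclidean norm,
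$$|u|,|v|\le\sqrt n,\qquad|Mv-y|,\ |uM-a|\le\lambda\sqrt n,\qquad|F(x)-av|\le\lambda/2 .$$

The vector $\tilde v=(M^TM+\lambda^2I)^{-1}M^Ty$ minimizes $|M\tilde v-y|^2+\lambda^2|\tilde v|^2$. Comparison with $v$ bounds the minimum by $2\lambda^2n$. Hence
$$|v-\tilde v|\le(1+\sqrt2)\sqrt n,\qquad|M(v-\tilde v)|\le(1+\sqrt2)\lambda\sqrt n .$$
It follows that
$$|a(v-\tilde v)|\le|u|\,|M(v-\tilde v)|+|uM-a|\,|v-\tilde v|\le5\lambda n .$$
Thus $|F(x)-\widetilde F(x)|\le\frac{11}2\lambda n\le22\,nr\varepsilon$. ∎

Consider ReLU networks whose inputs are the indicators $\mathbb 1_{x_\nu=i}$ of finitely many digits. These are the features used by TNs [1, Section 4]. Let $E_n^{\rm NN}(f)$ be the best uniform error of such networks with at most $n$ nonzero weights.

**Corollary 5.2 (Widths Suffice for Neural Networks).** *There is $c>0$ such that $E_n^{\rm NN}(f)=O(n^{-c(\alpha-2)})$ for all $\alpha>2$ and $f\in\mathcal W^\alpha(L^\infty)$.*

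*Proof.* Choose a power of two $\varepsilon\asymp n^{-\alpha}$ with $w_n(f)_\infty<\varepsilon$. Round the function $\varphi_1$ in (2.1) to multiples of $\varepsilon$. The resulting tensor $F$ satisfies $\|f-F\|_\infty\le2\varepsilon$ and $w(F,\boldsymbol r)_\infty\le3\varepsilon$. The case $d=1$ is trivial. Otherwise, Theorem 5.1 gives $\|f-\widetilde F\|_\infty=O(n^{2-\alpha})$.

The formula for $\widetilde F$ involves $O(n^2)$ rational numbers of $O(\log n)$ bits. Rational linear systems can be solved in polynomial time [8]. Hence $\widetilde F(x)$, rounded to a multiple of $\varepsilon$, is computed by a layered NAND circuit of size $O(n^C)$, with $C$ independent of $\alpha$ [4, Chapter 6]. The gate is $1-\max\{0,s+t-1\}$, and a final linear layer assembles the output bits. Take $c=1/C$. ∎

In particular, ReLU networks approximate the function of Theorem 4.2(3) faster than every algebraic rate, while tensor networks attain no algebraic rate for it.

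Two questions remain open. We have not determined the best constant in the exponent of Main Result 1.1. Also, for finite $p\ne2$ we show that a fixed proportion of the rate can be lost, but we do not know whether the whole rate can be lost, as it can for $p=\infty$.

## Appendix A. Proofs for Section 2

*Proof of Proposition 2.2.* The $L^2$ estimate is [17, Theorem 2.2]. For the general estimate we follow [10].

Suppose $g'$ satisfies the rank bounds on an interval of cuts ending at $\nu$, and $g''$ on an interval starting at $\nu+1$. Suppose both are within $\varepsilon$ of $F$. Let $U$ be the column space of the $\nu$-th unfolding of $g'$. By the Kadec–Snobar theorem [21], there is a projection $P$ from $L^p(I_b^\nu)$ onto $U$ of norm at most $\sqrt{\dim U}\le\sqrt r$. Let $P$ act on the first $\nu$ digits and put $g=Pg''$.

At cuts up to $\nu$, the column spaces of $g$ are contained in those of $g'$. At later cuts, the ranks of $g$ are at most those of $g''$. Moreover,
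$$F-g=(I-P)(F-g')+P(F-g'')$$
has norm at most $(1+2\sqrt r)\varepsilon$. Start from single cuts and merge along a balanced binary tree. ∎

## Appendix B. Proofs for Section 3

### B.1. Proof of Lemma 3.1

The norm $|\cdot|_\varepsilon$ is multiplicative under tensor products. For $h=0$ the domain is a point, and we take $\mu=1$, $\mu_1=0$.

We pass from $k$ to $k'=2k+1$. Let $\delta_0,\delta_1$ be the point masses on $\{0,1\}$, and put $\mathbf 0=\delta_0^{\otimes k}$, $\mathbf 1=\delta_1^{\otimes k}$. For functions $\lambda,\lambda'$ on $\{0,1\}^{k-1}$, write $L=\lambda\otimes\delta_0$ and $R=\delta_1\otimes\lambda'$, and define on $\{0,1\}^{2k}$
$$\Gamma(\lambda,\lambda')=L\otimes\mathbf 0+\mathbf 1\otimes R-L\otimes R=\mathbf 1\otimes\mathbf 0-(\mathbf 1-L)\otimes(\mathbf 0-R).$$
For $1\le j\le k$, set
$$\mu'=\mu'_{k+1}=\Gamma(\mu,\mu),\qquad\mu'_j=\Gamma(\mu_j,\mu),\qquad\mu'_{k+1+j}=\Gamma(\mu,\mu_j).$$

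(1) On the supports of the three terms in the first formula for $\Gamma$, the pair $(\tau_k,\tau_{k+1})$ equals $(0,0)$, $(1,1)$ and $(0,1)$. So there is no descent at $k+1$. For $j\le k$, neither $\mu_j\otimes\delta_0$ nor $\mathbf 1$ has a descent at $j$ on its support. The right half is symmetric.

(2) At a cut in the left half or in the middle, write $\Gamma=L\otimes(\mathbf 0-R)+\mathbf 1\otimes R$. The rank is at most $h+2$. The right half is symmetric.

(3) The total mass is $\mu'[\emptyset]=1+1-1=1$. Let $t=k\varepsilon\le1/25$. Then $|\mathbf 1-\mathbf 0|_\varepsilon=(1+\varepsilon)^k-1\le2t$, and $|\mu\otimes\delta_0-\mathbf 0|_\varepsilon=|\mu|_\varepsilon-1\le3t$. Hence
$$|\mathbf 1-\mu\otimes\delta_0|_\varepsilon\le5t,\qquad|\mathbf 0-\delta_1\otimes\mu|_\varepsilon=(1+\varepsilon)|\mu|_\varepsilon-1\le5t .$$
The second formula for $\Gamma$ gives $|\mu'|_\varepsilon\le1+2t+25t^2\le1+3t$. Finally, for $j\le k$,
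$$\mu'-\mu'_j=(\mu-\mu_j)\otimes\delta_0\otimes(\mathbf 0-\delta_1\otimes\mu),$$
$$\mu'-\mu'_{k+1+j}=(\mathbf 1-\mu\otimes\delta_0)\otimes\delta_1\otimes(\mu-\mu_j).$$
Both have norm at most $(5t)^{h+1}\le(5k'\varepsilon)^{h+1}$. ∎

### B.2. Three Lemmas for Theorem 3.5

Fix an even $n_0$ with $\varepsilon_0:=2^{-n_0|1/2-1/p|}\le2^{-24}$. For $m\ge1$, let $Z=(\mathbb F_2^{n_0})^m$, with characters $\chi_\xi(y)=(-1)^{\xi\cdot y}$. The *spectrum* of a function is the support of its Fourier transform. Put
$$\theta(\xi)=(-1)^{\xi_1\xi_2+\xi_3\xi_4+\dots+\xi_{n_0-1}\xi_{n_0}}\ \ \text{on }\mathbb F_2^{n_0},\qquad\kappa(\xi^{(1)},\dots,\xi^{(m)})=\frac1m\sum_{l=1}^m\theta(\xi^{(l)})\ \ \text{on }Z .$$

The first lemma truncates a tensor power, a device familiar from work on matrix rigidity; see, e.g., [13, 14].

**Lemma B.1 (Close Functions with Separated Spectra).** *There are $K^0,K^1:Z\to\mathbb R$ with spectra in $\{\kappa\le-1/2\}$ and $\{\kappa\ge1/2\}$, respectively, such that $\|K^0\|_p=1$ and $\|K^1-K^0\|_p\le4^{-m}$.*

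*Proof.* On $\mathbb F_2^{n_0}$, let $T$ multiply Fourier coefficients by $\theta$. It exchanges $\sum_\xi\chi_\xi$, which has norm $2^{n_0(1-1/p)}$, and $\sum_\xi\theta(\xi)\chi_\xi$, which has constant modulus $2^{n_0/2}$. Normalize the one with larger norm and call it $\phi$. Then $\|\phi\|_p=1$ and $\|T\phi\|_p=\varepsilon_0$.

The spectrum of $\phi\pm T\phi$ lies in $\{\theta=\pm1\}$. Expand $\phi^{\otimes m}$ using $\phi=(\phi\pm T\phi)\mp T\phi$. Let $\phi^\pm$ be the sum of the terms with at most $m/4$ factors $\mp T\phi$. Its spectrum lies in $\{\pm\kappa\ge1/2\}$, and
$$\|\phi^{\otimes m}-\phi^\pm\|_p\le2^m\cdot2^m\varepsilon_0^{m/4}\le16^{-m}.$$
Take $K^0=\phi^-/\|\phi^-\|_p$ and $K^1=\phi^+/\|\phi^-\|_p$. ∎

Call $(\xi,\xi')\in Z^2$ *cheap* if $\kappa(\xi)\le-1/2$ or $\kappa(\xi')\ge1/2$. Call it *expensive* if $\kappa(\xi)\ge0\ge\kappa(\xi')$. We write $|\eta|$ for the Hamming weight of a binary vector. The next proof uses the sampling argument of [6].

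**Lemma B.2 (Encoding the Cost).** *There are integers $\gamma'>\gamma\ge1$, depending only on $p$, and for each $m$ an injective affine map $L:Z^2\to\mathbb F_2^M$ with $M=\gamma'm$, such that*

- *$|L(\xi,\xi')|\le\gamma m$ for cheap pairs;*
- *$|L(\xi,\xi')|\ge(\gamma+1)m$ for expensive pairs;*
- *$|L(\xi,\xi')+L(0,0)|\le\gamma m$ for all pairs.*

*Proof.* The two conditions on $(\kappa(\xi),\kappa(\xi'))$ define disjoint compact subsets of $[-1,1]^2$. Choose a real polynomial $V$ that is at least $1$ on the first and at most $-1$ on the second.

The $\ell^1$-norm of the Fourier coefficients is submultiplicative, and for $\kappa$ it is at most $2^{n_0/2}$. So for $V(\kappa(\xi),\kappa(\xi'))$ it is at most an integer $A\geq1$ independent of $m$. Consequently $V/A=\mathbb E(-1)^\ell$ for some random affine form $\ell:Z^2\to\mathbb F_2$. Any unused probability is split equally between the two constant forms.

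Draw $M_1=4AC_1m$ independent copies of $\ell$, where $C_1>n_0$ is an integer. By Hoeffding's inequality, at any given point the empirical mean differs from $V/A$ by more than $1/(2A)$ with probability at most $2\exp(-C_1m/(2A))$. This is less than $|Z|^{-2}$ if $C_1$ is large. So for some choice of forms, at most $(2A-1)C_1m$ of them equal $1$ at each cheap pair, and at least $(2A+1)C_1m$ at each expensive pair.

Append the $2n_0m$ coordinates of $Z^2$ and $M_1$ copies of the constant form $1$. The assertions hold with $\gamma=(6A-1)C_1+2n_0$ and $\gamma'=8AC_1+2n_0$. ∎

Let $q$ be a power of $2$. A block is now a pair $x=(a,\iota)$ of tables $a\in\mathcal A=(\mathbb F_2^q)^M$ and indices $\iota\in\{1,\dots,q\}^M$, written in binary. Its middle cut separates $a$ from $\iota$. Put
$$\zeta(x)=(a_l(\iota_l))_{l\le M}\in\mathbb F_2^M,\qquad\omega_\eta(x)=(-1)^{\eta\cdot\zeta(x)}\quad(\eta\in\mathbb F_2^M).$$
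Summing over the values of the $|\eta|$ relevant indices writes $\omega_\eta$ as a sum of $q^{|\eta|}$ elementary tensors. So all its ranks are at most $q^{|\eta|}$.

Let $(u(x),v(x))\in Z^2$ be the image of $\zeta(x)$ under the transpose of the linear part of $L$. It is uniformly distributed, because $L$ is injective. With $s=\omega_{L(0,0)}$,
$$\omega_{L(\xi,\xi')}=s\,\chi_\xi(u)\,\chi_{\xi'}(v). \tag{B.1}$$
Finally, put $R=q^{(\gamma+1/2)m}$ and $\delta=2^{-m}|Z|^{-2}$.

**Lemma B.3 (Small Correlation).** *Let $q$ be sufficiently large, depending only on $p$. Let $U$ be a space of functions on $\mathcal A$ with $\dim U\le|Z|R$. There is a set $\Omega$ of values of the block, of probability at least $1-\delta$, such that*
$$|\mathbb E[\mathbb 1_\Omega\,g\,\omega_\eta]|\le\delta\|g\|_1$$
*whenever $|\eta|\ge(\gamma+1)m$ and $g(\cdot,\iota)\in U$ for all $\iota$.*

*Proof.* By Auerbach's lemma [21], $U$ has a basis $(f_l)$ with $\|f_l\|_1=1$ in which the coefficients of any $f\in U$ are bounded by $\|f\|_1$. Put $H=2|Z|R/\delta$. By Markov's inequality, the set $\mathcal A'=\{\sum_l|f_l|\le H\}$ has probability at least $1-\delta/2$.

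Let $\lambda=1/(8\gamma+4)$. For $f\in U$, the function $f'=\mathbb 1_{\mathcal A'}f$ is bounded by $H\|f\|_1$, so $\|f'\|_{1+\lambda}\le H^\lambda\|f\|_1$. Bonami's inequality [15, Chapter 9] states that
$$\sum_S\lambda^{|S|}\widehat{f'}(S)^2\le\|f'\|_{1+\lambda}^2 .$$

Set $(T_\eta f)(\iota)=\mathbb E_a[f'(a)\omega_\eta(a,\iota)]$. This depends on $|\eta|$ of the indices. Its $q^{|\eta|}$ values are the Fourier coefficients of $f'$ at distinct sets of size $|\eta|$. So $T_\eta f$, as a vector in $\mathbb R^{q^{|\eta|}}$, has squared Euclidean norm at most $\lambda^{-M}H^{2\lambda}\|f\|_1^2$.

Let $\pi_\eta(\iota)$ be the diagonal entries of the orthogonal projection onto $T_\eta U$. They sum to at most $\dim U$. Hence
$$|(T_\eta f)(\iota)|^2\le\pi_\eta(\iota)\,\lambda^{-M}H^{2\lambda}\|f\|_1^2,\qquad\mathbb E_\iota\,\pi_\eta\le|Z|R\,q^{-(\gamma+1)m}.$$
There are at most $2^M$ vectors $\eta$ to consider. By Markov's inequality, there is a set $\mathcal I'$ of indices, of probability at least $1-\delta/2$, on which all these $\pi_\eta$ are at most $2^MHq^{-(\gamma+1)m}$.

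Since $R^{1+2\lambda}=q^{(\gamma+3/4)m}$, for $\iota\in\mathcal I'$ we obtain
$$|(T_\eta f)(\iota)|^2\le(2/\lambda)^MH^{1+2\lambda}q^{-(\gamma+1)m}\|f\|_1^2\le C_2^m\,q^{-m/4}\|f\|_1^2,$$
where $C_2$ depends only on $p$. For large $q$ this is at most $\delta^2\|f\|_1^2$. Take $\Omega=\mathcal A'\times\mathcal I'$, apply the estimate to $f=g(\cdot,\iota)$, and average over $\iota$. ∎

### B.3. Proof of Theorem 3.5

Fix $q$ as in Lemma B.3, and so large that $2^m|Z|^2\le q^{m/4}$. Let $m\ge h+6$, so that $25k\le2^m$. Put $\varepsilon=4^{-m}$.

**Construction.** Write $u_j=u(x_j)$, $v_j=v(x_j)$, and $y_i=v_i+u_{i+1}$ for $1\le i<k$. The $y_i$ are independent and uniform, also conditionally on any single block. Note that $\kappa(0)=1$, and fix $\xi^-$ with $\kappa(\xi^-)=-1$. Define
$$G_\tau=\chi_{\xi^-}(v_k)\prod_{j=1}^ks(x_j)\prod_{i=1}^{k-1}K^{\tau_i}(y_i).$$
By independence and Lemma B.1, $\|G^J\|_p\le\varepsilon^{|J|}$. By (B.1), with $\xi_0=0$ and $\xi_k=\xi^-$,
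$$G_\tau=\sum_{\xi_1,\dots,\xi_{k-1}\in Z}\ \prod_{i=1}^{k-1}\widehat{K^{\tau_i}}(\xi_i)\prod_{j=1}^k\omega_{L(\xi_{j-1},\xi_j)}(x_j).$$
This is a matrix product with $B=|Z|$. We set to zero the rows and columns whose index $\xi_i$, $1\le i<k$, lies outside the spectrum of $K^{\tau_i}$. If there is no descent at $j$, every remaining pair $(\xi_{j-1},\xi_j)$ is cheap. So Proposition 3.2 applies with $\rho=q^{\gamma m}$ and $\rho^*=q^M$. It gives a tensor $F_0$ with $\|F_0\|_p\le2$.

**Lower bound.** Let $g$ have all TT-ranks at most $R$. We show that $\|F_0-g\|_p\ge1/2$.

Let $p'$ be the conjugate exponent. Choose $\psi$ on $Z$ with $\|\psi\|_{p'}=1$ and $\mathbb E[\psi K^0]=1$. Equality in Hölder's inequality forces $\psi K^0\ge0$. Put
$$\Psi=\chi_{\xi^-}(v_k)\prod_{j=1}^ks(x_j)\prod_{i=1}^{k-1}\psi(y_i),\qquad\|\Psi\|_{p'}=1 .$$
Then $\Psi G^\emptyset=\prod_i(\psi K^0)(y_i)$ is a probability density under which each single block is uniform. So, for any product set $\Omega=\prod_j\Omega_j$ whose factors have probability at least $1-\delta$,
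$$\mathbb E[\mathbb 1_\Omega\Psi F_0]\ge1-k\delta-3k\varepsilon\ge\tfrac9{10}. \tag{B.2}$$

We choose the sets $\Omega_j$ from left to right. Put $\psi_0=1$ and $\psi_i=\psi$ for $i\ge1$. For a function $f(v',x_j)$, with $v'$ an independent uniform element of $Z$, set
$$(\mathcal L_jf)(v)=\mathbb E\big[\mathbb 1_{\Omega_j}(x_j)\,s(x_j)\,\psi_{j-1}(v'+u_j)\,f(v',x_j)\ \big|\ v_j=v\big].$$
Later blocks are treated as parameters. By Hölder's inequality, $\mathcal L_j$ is a contraction in $L^p$. Let $\hat f$ be the Fourier transform in $v'$. Then (B.1) gives
$$\widehat{\mathcal L_jf}(\xi')=\sum_\xi\hat\psi_{j-1}(\xi)\ \mathbb E\big[\mathbb 1_{\Omega_j}\,\hat f(\xi,\cdot)\,\omega_{L(\xi,\xi')}\big]. \tag{B.3}$$

Let $P^+$ be the Fourier projection onto $\{\kappa>0\}$. Define
$$g_0(v',x)=g(x),\qquad g_j=P^+\mathcal L_jg_{j-1}.$$
The function $g_{j-1}(v',x_j,\dots,x_k)$ has $v'$-spectrum in $\{\kappa>0\}$, also for $j=1$. It has rank at most $R$ at the middle cut of block $j$, since all earlier operations act to the left of that cut. Its sections in the table variable of block $j$ therefore span a space $U$ of dimension at most $|Z|R$. Let $\Omega_j$ be the set given by Lemma B.3 for this $U$.

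If $\kappa(\xi')\le0$, all pairs that contribute to (B.3) for $f=g_{j-1}$ are expensive. Also $|\hat\psi_{j-1}|\le1$. Summing the bound of Lemma B.3 over $\xi$ and $\xi'$, and using $\|\cdot\|_1\le\|\cdot\|_p$, we get
$$\|\mathcal L_jg_{j-1}-g_j\|_p\le|Z|^2\delta\,\|g_{j-1}\|_p=2^{-m}\|g_{j-1}\|_p .$$
Hence $\|g_j\|_p\le(1+2^{-m})^j\|g\|_p$, and by telescoping,
$$\|\mathcal L_k\cdots\mathcal L_1g_0-g_k\|_p\le\big((1+2^{-m})^k-1\big)\|g\|_p\le\tfrac1{20}\|g\|_p .$$

The Fourier coefficient of $\mathcal L_k\cdots\mathcal L_1g_0$ at $\xi^-$ is $\mathbb E[\mathbb 1_\Omega\Psi g]$, and that of $g_k$ is zero. Together with (B.2), this gives
$$\tfrac9{10}\le\|F_0-g\|_p+\tfrac1{20}\big(2+\|F_0-g\|_p\big).$$
So $e(F_0,R)_p\ge1/2$.

**Nonnegativity.** Lemma 3.1(3), used with the parameter $1/(25k)$, gives $|\mu[J]|\le2(25k)^{|J|}$. Therefore
$$|F_0|\le D:=2\prod_{i=1}^{k-1}\big(|K^0|+25k\,|K^1-K^0|\big)(y_i),\qquad\|D\|_p\le2(1+25k\varepsilon)^k\le3 .$$
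Fourier expansion writes $D$ as a matrix product of size $|Z|$ whose entries are multiples of $\chi_\xi(u)\chi_{\xi'}(v)=\omega_{L(\xi,\xi')+L(0,0)}$. By the last property in Lemma B.2, all ranks of $D$ are at most $|Z|^2q^{\gamma m}$.

Put $F=F_0+D\ge0$ and $\bar r=q^{(\gamma+1/4)m}$, so that $\bar r\ge5k|Z|^2q^{\gamma m}$. Then $\|F\|_p\le5$ and
$$w(F,\bar r)_p\le2^{-mh},\qquad e(F,R-\bar r)_p\ge1/2,\qquad e(F,q^{(\gamma'+1)m})_p=0 .$$
The number of digits is $kM(q+\log q)$.

**Choice of $m$.** Given a large $r$, take the largest $m$ with $\bar r\le r$. Then $\bar r\asymp r$ and $m\asymp\log r$, with constants depending only on $p$. Moreover, $R=\bar r^{\,1+1/(4\gamma+1)}$. For $c$ small and $C$ large, the conditions $r\ge C$ and $h\le c\log r$ imply $m\ge h+6$, and all assertions follow. ∎

## Appendix C. Proofs for Section 4

*Proof of Lemma 4.1.* Let $X_j\subset[0,1)$ be the set of points whose first $j$ digits in base $b$ are $(0,\dots,0,1)$ and whose next $d_j$ digits lie in $\{0,1\}$. These sets are disjoint.

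For a tensor $G$ on $\{0,1\}^{d_j}$, let $\mathcal E_jG$ be the function that equals $|X_j|^{-1/p}G$, evaluated at those $d_j$ digits, on $X_j$, and vanishes elsewhere. The map $\mathcal E_j$ is an isometry into $V_{j+d_j}$. It preserves the ranks at the cuts of $G$, and all other ranks of $\mathcal E_jG$ are at most $1$. Define
$$f=\sum_{j\ge1}n_j^{-\alpha_j}\,\mathcal E_jF_j .$$
The terms after the $j$-th have total norm at most $10\,n_{j+1}^{-\alpha_{j+1}}$. Also $n_j\le n_j^*\le n_{j+1}$.

Let $n_j\le n<n_j^*$. Use level $\bar d_j$ and all ranks equal to $2r_j$. For each cut, keep the first $j$ terms of $f$. If the cut falls within the digits of $F_j$, replace $F_j$ by its best approximation of rank $r_j$ at that cut. The resulting rank is at most $\sum_{i<j}r_i^*+r_j\le2r_j$. Hence
$$w_n(f)_p\le(n_j^*)^{-\alpha_j}+10\,n_{j+1}^{-\alpha_{j+1}}\le11\,n^{-\alpha_j}.$$

Let $n_j^*\le n<n_{j+1}$. The sum of the first $j$ terms has all ranks at most $2r_j^*$, so $w_n(f)_p\le10\,n^{-\alpha_j}$. As $(\alpha_j)$ is nondecreasing, the first assertion follows for all $n\ge n_j$.

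Finally, let $\varphi$ have rank at most $n$ at every level. Average $\varphi$ over the intervals of level $j+d_j$ and restrict it to $X_j$. Both operations are contractions in $L^p$ and do not increase ranks. They map $f$ to $n_j^{-\alpha_j}\mathcal E_jF_j$, and they map $\varphi$ to $\mathcal E_jg$ for a tensor $g$ with TT-ranks at most $n$. Thus $\|f-\varphi\|_p\ge n_j^{-\alpha_j}e(F_j,n)_p$. ∎
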